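\documentclass[oneside]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}

\title{Persistence of a random walk above a moving boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient test for a moving boundary to preserve the order of the persistence probability of a random walk. The test covers concave boundaries and all oscillating walks (in the Ces\`aro sense if Spitzer's condition fails), as well as monotone boundaries and all asymptotically stable walks. The proof compares survival above the boundary with a condition on the individual faces of the convex minorant.
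\end{abstract}

\maketitle

\section{Introduction and main results}

The probability that a random walk stays above a moving boundary $g$ for a long time has been studied for more than forty years, see the survey~\cite{AS}. The basic problem is to decide when it has the same order as for a constant boundary. For Brownian motion and concave $|g|$, the answer is the test $\int_1^\infty|g(t)|t^{-3/2}\mathrm{d}t<\infty$ of Novikov~\cite{Nov} and Uchiyama~\cite{Uch}. The analogous series settles the problem for monotone boundaries and centred walks of finite variance~\cite{PP}. For heavier tails several sufficient conditions are available~\cite{GN,WD,DSW19}. To our knowledge, no necessary and sufficient test is known for general walks, or even for the whole class of asymptotically stable ones.

In this paper we find such a test. We use an idea of Gonz\'alez C\'azares, Kramer-Bang and Mijatovi\'c~\cite{GKM}: a property of the entire path can be decided by comparing the height of each face of the convex minorant with a function of its length, which leads to a Khintchine-type integral of the one-dimensional marginals. We prove, for instance, that if $S_n/c_n$ converges to a stable law that charges both half-lines, then a boundary $g=\pm f$ with $f\ge0$ non-decreasing preserves the order of the persistence probability exactly when $\sum_n f(n)/(nc_n)<\infty$. Table~\ref{tab} lists all the results.

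Let $S_n=X_1+\dots+X_n$ have independent and identically distributed real steps. Throughout, $S$ \emph{oscillates}: $\limsup_n S_n=-\liminf_n S_n=\infty$ a.s. For a function $g$ put
\begin{equation}\label{eq:def}
T_g\coloneqq\inf\{n\ge1:S_n\le g(n)\},\qquad
\Sigma_g\coloneqq\sum_{n\ge1}\frac{|\p(S_n>g(n))-\p(S_n>0)|}{n},
\end{equation}
and write $T_0$ when $g\equiv0$. We call $g$ a \emph{monotone boundary} if $g=f$ or $g=-f$ for a non-decreasing $f:[0,\infty)\to[0,\infty)$ and $\p(T_g>n)>0$ for all $n$. The last requirement is automatic for $g=-f$. We shall see that, for every monotone boundary, the limit
\begin{equation}\label{eq:L}
L_g\coloneqq\lim_{n\to\infty}\frac{\E[\min\{T_g,n\}]}{\E[\min\{T_0,n\}]}\in[0,\infty]
\end{equation}
exists. It is also the limit of $\p(T_g>n)/\p(T_0>n)$ whenever Spitzer's condition holds:
\begin{equation}\label{eq:Spitzer}
\frac1n\sum_{k=1}^n\p(S_k>0)\to\rho\in(0,1).
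\end{equation}
We say that $S$ is \emph{asymptotically stable} if, for some $c_n>0$, the variables $S_n/c_n$ converge in law to a stable variable $Y$ with $0<\p(Y>0)<1$. Such walks satisfy~\eqref{eq:Spitzer}, as do all oscillating symmetric walks. Finally, set $\hat f(t)\coloneqq2f(4t)$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
Walk $S$ & Function $f$ & $g$ & Condition & Role for $0<L_g<\infty$\\
\hline\hline
oscillating & concave & $\pm f$ & $\Sigma_g<\infty$ & necessary and sufficient\\
\hline
asymptotically stable & non-decreasing & $\pm f$ & $\sum_nf(n)/(nc_n)<\infty$ & necessary and sufficient\\
\hline
oscillating & non-decreasing & $f$ & $\Sigma_f<\infty$ & necessary\\
\hline
oscillating & non-decreasing & $f$ & $\Sigma_{\hat f}<\infty$ & sufficient\\
\hline
oscillating & non-decreasing & $-f$ & $\Sigma_{-f}<\infty$ & sufficient\\
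\hline
\end{tabular}
\medskip
\caption{When a monotone boundary $g$ preserves the order of the persistence probability. No moment assumption is made in any row.}\label{tab}
\end{table}

\subsection{Moving boundaries and the faces of the convex minorant}

Suppose for the moment that the steps have no atoms. The convex minorant of $S$ on $[0,n]$ is piecewise linear, and its faces have lengths $\ell_i$ and heights $\xi_i$. As an unordered collection, the pairs $(\ell_i,\xi_i)$ have the law of the lengths and increments of $S$ over the pieces of an independent discrete uniform stick-breaking of $[0,n]$, see~\cite{AP}. In particular, the mean number of faces of length $k\le n$ and height in $B$ is $\p(S_k\in B)/k$. Hence $\Sigma_{\pm f}$ is the limiting mean number of faces whose \emph{$f$-slope} $\xi_i/f(\ell_i)$ lies between $0$ and $\pm1$. Our main result shows that these faces decide whether the boundary matters. Atoms are allowed in all the statements below.

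\begin{theorem}\label{thm:main}
Let $S$ be an oscillating random walk and let $g=\pm f$ be a monotone boundary. Then the limit $L_g$ in~\eqref{eq:L} exists and, under~\eqref{eq:Spitzer}, $\p(T_g>n)/\p(T_0>n)\to L_g$.
\begin{itemize}
\item[(i)] If $f$ is concave, then $0<L_g<\infty$ if and only if $\Sigma_g<\infty$.
\item[(ii)] If $S$ is asymptotically stable, then $0<L_g<\infty$ if and only if $\sum_nf(n)/(nc_n)<\infty$.
\item[(iii)] In general, $1\le L_{-f}\le\exp(\Sigma_{-f})$ and $L_f\le\exp(-\Sigma_f)$. Moreover, $\Sigma_{\hat f}<\infty$ implies $L_f>0$.
\end{itemize}
\end{theorem}

We deduce Theorem~\ref{thm:main} from Propositions~\ref{prop:faces}--\ref{prop:monotone}. The first supplies all the upper bounds. It shows that Sparre Andersen's formula for half-lines remains true, as an inequality, for arbitrary time-dependent sets.

\begin{proposition}\label{prop:faces}
Let $Z$ be any random walk in $\R^d$ with $Z_0=0$, and let $K_1,K_2,\ldots$ be Borel sets. Put $\pi_k\coloneqq\p(Z_k\in K_k)$, $a_0\coloneqq1$ and $a_n\coloneqq\p(Z_k\in K_k\text{ for }1\le k\le n)$. Then $na_n\le\sum_{k=1}^n\pi_ka_{n-k}$ for $n\ge1$, and
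\begin{equation}\label{eq:SA}
\sum_{n\ge0}a_ns^n\le\exp\bigg(\sum_{k\ge1}\frac{\pi_k}{k}s^k\bigg),\qquad 0\le s<1,
\end{equation}
with the inequality holding for each coefficient. In particular, $a_n\le\exp\big(1-\sum_{k=1}^n(1-\pi_k)/k\big)$.
\end{proposition}

The coefficients $b_n$ on the right of~\eqref{eq:SA} solve $nb_n=\sum_{k=1}^n\pi_kb_{n-k}$, which is the stick-breaking recursion. For a real walk without atoms, Proposition~\ref{prop:faces} therefore says that
\[
\p(S_k\in K_k\text{ for }1\le k\le n)\le\p(\xi_i\in K_{\ell_i}\text{ for every face of the convex minorant on }[0,n]).
\]
Equality holds for $K_k=(rk,\infty)$, $r\in\R$.

Let $(\tau_m,H_m)_{m\ge0}$ be the strict ascending ladder epochs and heights of $S$. Let $(\sigma_m)_{m\ge0}$ be its weak descending ladder epochs, so that $\sigma_1=T_0$, and put $D_m\coloneqq-S_{\sigma_m}$. As $S$ oscillates, $(\tau,H)$ and $(\sigma,D)$ are random walks in $[0,\infty)^2$ started at the origin. Define
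\[
\eta\coloneqq\inf\{m\ge1:H_m\le f(\tau_m)\},\qquad
\nu\coloneqq\inf\{m\ge1:D_m\ge f(\sigma_m)\}.
\]

\begin{proposition}\label{prop:ladder}
For any non-decreasing $f\ge0$, the limits $L_{\pm f}$ exist and are given by $L_f=\p(\eta=\infty)$ and $L_{-f}=\E\nu$. Under~\eqref{eq:Spitzer}, $\p(T_{\pm f}>n)/\p(T_0>n)\to L_{\pm f}$.
\end{proposition}

The next two propositions contain the lower bounds. The first uses the shape of the boundary, and the second does not.

\begin{proposition}\label{prop:concave}
Let $f\ge0$ be concave. Then $L_{-f}\ge1+\Sigma_{-f}$ and $L_f\ge1-\Sigma_f$. If $f$ is a monotone boundary and $\Sigma_f<\infty$, then $L_f>0$.
\end{proposition}

\begin{proposition}\label{prop:monotone}
Let $f\ge0$ be non-decreasing.
\begin{itemize}
\item[(a)] If $f$ is a monotone boundary and $\Sigma_{\hat f}<\infty$, then $L_f>0$.
\item[(b)] If $S$ is asymptotically stable and $L_{-f}<\infty$, then $\sum_nf(n)/(nc_n)<\infty$.
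\end{itemize}
\end{proposition}

Two examples illustrate the scope of the theorem.

\begin{example}
The Brownian condition is sufficient for every walk. Indeed, the Kolmogorov--Rogozin inequality~\cite[Ch.~III]{Pet} gives $\sup_y\p(y\le S_n\le y+x)\le C(1+x)/\sqrt n$, with $C$ depending only on the law of the steps. Thus $\sum_nf(n)n^{-3/2}<\infty$ makes both $\Sigma_{-f}$ and $\Sigma_{\hat f}$ finite. By Theorem~\ref{thm:main}(iii), $0<L_g<\infty$ for any such monotone boundary $g=\pm f$ and any oscillating walk.
\end{example}

\begin{example}
Let the steps be symmetric and $\alpha$-stable with $\alpha<2$, and let $f(n)=n^{1/\alpha}(\log n)^{-a}$ for large $n$. By Theorem~\ref{thm:main}(ii), $\sqrt n\,\p(T_{\pm f}>n)$ has a finite positive limit if and only if $a>1$. Here $\p(T_0=n)$ is of order $n^{-3/2}$, so the sufficient condition $\E f(T_0)<\infty$ of~\cite{GN} fails for every $a$. If $\alpha<1$, the function $f$ is not concave.
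\end{example}

\subsection{Strategy of the proofs and links with the literature}

In~\cite{GKM}, the H\"older continuity of the convex minorant of a L\'evy process $X$ is studied through the ratios $\xi_i/h(\ell_i)$. The zero--one law of~\cite{BGM} shows that finitely many of them exceed $R$ in modulus exactly when $\int_0^1\p(|X_t|>Rh(t))t^{-1}\mathrm{d}t<\infty$. Khintchine's lemma~\cite{Khi}, see~\cite[Lem.~2.3]{GKM}, then converts this integral into a statement about the path, at the cost of constant factors. We follow the same route at large times, counting the faces with \emph{small} $f$-slope. The convex minorant cannot tell whether the walk crosses a curve that is not convex. Proposition~\ref{prop:faces} overcomes this, by means of a deterministic statement about words (Lemma~\ref{lem:words}). The role of Khintchine's lemma is played by Lemma~\ref{lem:Khintchine}, whose proof adapts his device of cutting the path in two to the bivariate ladder walks.

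Greenwood and Novikov~\cite{GN} proved, under Spitzer's condition, that the ratio of the tails converges for $g=-f$ with $f$ concave, and that the limit is finite if $\E f(T_0)<\infty$. The reduction to $\nu$ in Proposition~\ref{prop:ladder} follows their approach, and the reduction to $\eta$ uses Tanaka's reversal of ladder excursions~\cite{Tan}. The cyclic shifts in the proof of Proposition~\ref{prop:concave} are in the tradition of Spitzer~\cite{Spi}. For asymptotically stable walks, Wachtel and Denisov~\cite{WD} gave sufficient conditions in terms of the ladder renewal function. The work closest to Theorem~\ref{thm:main}(ii) is that of Denisov, Sakhanenko and Wachtel~\cite{DSW19}. They showed that the ratio of the tails is slowly varying when $g(n)=o(c_n)$. They also gave sufficient conditions for its convergence, by series like the one in~(ii), under an additional local hypothesis on the renewal function. Theorem~\ref{thm:main}(ii) needs no such hypothesis and includes the converse. See also~\cite{DSW18} for non-identically distributed steps of finite variance, and~\cite{AKS,AK} for persistence exponents of L\'evy processes with moving boundaries.

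\section{Proofs}

We start with the deterministic lemma behind Proposition~\ref{prop:faces}. Fix the sets $K_1,K_2,\ldots$ A word $w=(x_1,\dots,x_k)$ with letters in $\R^d$ is \emph{admissible} if $x_1+\dots+x_j\in K_j$ for all $1\le j\le k$. The empty word is admissible, and so is every prefix of an admissible word. For a non-empty admissible word $w$, let $N(w)$ be the least $j\in\{1,\dots,k\}$ for which the suffix $(x_{j+1},\dots,x_k)$ is admissible. If $w$ is not admissible, put $N(w)\coloneqq0$.

\begin{lemma}\label{lem:words}
{\normalfont(i)} If $(x_1,\dots,x_n)$ is admissible, then $\sum_{j=0}^{n-1}N(x_{j+1},\dots,x_n)=n$.

{\normalfont(ii)} For any word $(x_1,\dots,x_k)$, the sum of $N$ over its $k$ cyclic shifts is at most $k\1\{x_1+\dots+x_k\in K_k\}$.
\end{lemma}

\begin{proof}
(i) Let $0=j_0<j_1<\dots<j_r=n$ be the indices $j$ for which $(x_{j+1},\dots,x_n)$ is admissible. The term with $j=j_a$, $a<r$, equals $j_{a+1}-j_a$. All other terms vanish.

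(ii) Extend the word periodically and write $w_i\coloneqq(x_{i+1},\dots,x_{i+k})$. Let $0\le i_1<\dots<i_r<k$ be the indices for which $w_i$ is admissible. If $r=0$ the sum vanishes. Otherwise $x_1+\dots+x_k\in K_k$, and we put $i_{r+1}\coloneqq i_1+k$. Deleting the first $i_{a+1}-i_a$ letters of $w_{i_a}$ leaves a prefix of $w_{i_{a+1}}$, which is admissible. Hence $N(w_{i_a})\le i_{a+1}-i_a$, and these bounds add up to $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:faces}]
Let $Y_1,Y_2,\ldots$ be the steps of $Z$. Their joint law is invariant under cyclic shifts, so Lemma~\ref{lem:words}(ii) gives $\E N(Y_1,\dots,Y_k)\le\pi_k$. Prefixes of admissible words are admissible, so Lemma~\ref{lem:words}(i) gives
\[
n\1\{(Y_1,\dots,Y_n)\text{ is admissible}\}\le\sum_{j=0}^{n-1}\1\{(Y_1,\dots,Y_j)\text{ is admissible}\}\,N(Y_{j+1},\dots,Y_n).
\]
The two factors in each term are independent. Taking expectations yields $na_n\le\sum_{j=0}^{n-1}a_j\pi_{n-j}$. The coefficients $b_n$ on the right of~\eqref{eq:SA} satisfy $b_0=1$ and the same recursion with equality. By induction, $a_n\le b_n$ for all $n$.

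For the last claim, note that $b_0,\dots,b_n$ are also the first coefficients of $\exp(\sum_{k\le n}\pi_ks^k/k)$, all of whose coefficients are non-negative. Thus $na_n\le\sum_{j<n}b_j\le\exp(\sum_{k\le n}\pi_k/k)$. It remains to use $\sum_{k\le n}1/k\le1+\log n$.
\end{proof}

We shall use two classical facts from fluctuation theory~\cite[Secs~XII.7 \& XVIII.3]{Fel}. First, for any real random walk $W$,
\begin{equation}\label{eq:classical}
\p(W_m>0\text{ for all }m\ge1)=\exp\bigg(-\sum_{m\ge1}\frac{\p(W_m\le0)}{m}\bigg),
\end{equation}
and $W$ oscillates if and only if both $\sum_m\p(W_m>0)/m$ and $\sum_m\p(W_m<0)/m$ diverge. Second, taking logarithms in the Spitzer--Baxter identity shows that, for $n\ge1$ and Borel sets $B\subset(0,\infty)$ and $B'\subset[0,\infty)$,
\begin{equation}\label{eq:Baxter}
\sum_{m\ge1}\frac{\p(\tau_m=n,H_m\in B)}{m}=\frac{\p(S_n\in B)}{n},\qquad
\sum_{m\ge1}\frac{\p(\sigma_m=n,D_m\in B')}{m}=\frac{\p(-S_n\in B')}{n}.
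\end{equation}
In particular, for $f\ge0$,
\begin{equation}\label{eq:Sigma}
\Sigma_f=\sum_{m\ge1}\frac{\p(H_m\le f(\tau_m))}{m},\qquad
\Sigma_{-f}=\sum_{m\ge1}\frac{\p(D_m<f(\sigma_m))}{m}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:ladder}]
Write $p_n\coloneqq\p(T_0>n)$. Put $U(n)\coloneqq\sum_{k=0}^np_k=\E[\min\{T_0,n+1\}]$ for $n\ge0$, and $U(n)\coloneqq0$ for $n<0$.

\emph{The boundary $f$.} Suppose that $S_1,\dots,S_n>0$. Let $k_0=0$ and, while $k_{i-1}<n$, let $k_i$ be the last time at which $S$ attains its minimum over $(k_{i-1},n]$. This gives the unique sequence $0=k_0<\dots<k_m=n$ such that
\begin{equation}\label{eq:blocks}
S_j\ge S_{k_i}>S_{k_{i-1}}\qquad\text{for }k_{i-1}<j\le k_i,\quad1\le i\le m.
\end{equation}
Conversely, \eqref{eq:blocks} forces $S_1,\dots,S_n>0$. On the event~\eqref{eq:blocks}, since $f$ is non-decreasing, we have $T_f>n$ if and only if $S_{k_i}>f(k_i)$ for $1\le i\le m$.

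Now fix the $k_i$ and reverse the order of the steps within each block $(k_{i-1},k_i]$. This preserves the law of the steps and the values $S_{k_i}$. It turns~\eqref{eq:blocks} into the event $\{\tau_1=k_1,\dots,\tau_m=k_m\}$. Summing over all choices of the $k_i$, we get
\[
\p(T_f>n)=\sum_{m\ge0}\p(\tau_m=n,\eta>m),\qquad p_n=\sum_{m\ge0}\p(\tau_m=n).
\]
Thus $U(n)$ is the mean number of $m\ge0$ with $\tau_m\le n$, and so $U(n)\to\infty$. Since $0\le U(n)-U(n-k)\le k$, it follows that $U(n-k)/U(n)\to1$ for each $k$. The strong Markov property of $(\tau,H)$ at $\eta$ gives
\[
U(n)-\E[\min\{T_f,n+1\}]=\sum_{m\ge0}\p(\tau_m\le n,\eta\le m)=\E[U(n-\tau_\eta);\eta<\infty].
\]
Dividing by $U(n)$ and using dominated convergence, we obtain $L_f=\p(\eta=\infty)$.

\emph{The boundary $-f$.} If $T_{-f}=j$, then $S_j\le0$ and $S_j\le-f(j)\le-f(i)<S_i$ for $1\le i<j$. So $j$ is a weak descending ladder epoch, and hence $T_{-f}=\sigma_\nu$. Put $u_k\coloneqq\sum_{m\ge0}\p(\sigma_m=k,\nu>m)$, so that $\sum_ku_k=\E\nu$. Splitting at the last ladder epoch in $[0,n]$ gives
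\begin{equation}\label{eq:conv}
\p(T_{-f}>n)=\sum_{k=0}^nu_kp_{n-k},\qquad\E[\min\{T_{-f},n+1\}]=\sum_{k\ge0}u_kU(n-k).
\end{equation}
Each ratio $U(n-k)/U(n)$ is at most $1$ and tends to $1$. By Fatou's lemma, $L_{-f}=\E\nu$.

\emph{Tails.} Under~\eqref{eq:Spitzer}, $U$ is regularly varying with index $\rho$ and $np_n\sim\rho U(n)$, see~\cite[Sec.~8.9]{BGT}. If $L_g<\infty$, then $\int_0^n\p(T_g>t)\mathrm{d}t=(L_g+o(1))U(n)$. The monotone density theorem~\cite[Thm~1.7.2]{BGT} then gives $\p(T_g>n)=(L_g+o(1))p_n$. If $L_g=\infty$, then $g=-f$, and~\eqref{eq:conv} gives $\p(T_g>n)/p_n\ge\sum_{k\le n}u_k\to\infty$.
\end{proof}

The next lemma shows that only the behaviour of a rising boundary at infinity matters.

\begin{lemma}\label{lem:start}
Let $g=f$ be a monotone boundary. If $\p(H_m>f(\tau_m)\text{ for all large }m)>0$, then $L_f>0$.
\end{lemma}

\begin{proof}
Choose $m_0\ge1$ such that $A\coloneqq\{H_m>f(\tau_m)\text{ for all }m\ge m_0\}$ has positive probability. Let $b\in(0,\infty]$ be the essential supremum of $X_1$. Since $\p(T_f>k)>0$, we have $f(k)<kb$ for all $k\ge1$. Every increment of $H$ is bounded by a step of $S$. It is therefore at most $b$, and a.s.\ smaller than $b$ unless $b$ is an atom of $X_1$. Hence there is a finite $\beta\in(0,b]$ such that
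\[
\p(X_1\ge\beta)>0,\qquad f(k)<k\beta\ \text{ for }1\le k\le m_0,\qquad\p(A\cap\{H_{m_0}\le m_0\beta\})>0.
\]
As $\tau_{m_0}\ge m_0$ and $f$ is non-decreasing, the last event is contained in
\[
A'\coloneqq\{m_0\beta+H_m-H_{m_0}>f(m_0+\tau_m-\tau_{m_0})\text{ for all }m\ge m_0\}.
\]
Let $A''$ be the event that the first $m_0$ increments of $(\tau,H)$ lie in $\{1\}\times[\beta,\infty)$. It has probability $\p(X_1\ge\beta)^{m_0}>0$ and is independent of $A'$. On $A'\cap A''$ we have $\eta=\infty$, so $L_f>0$ by Proposition~\ref{prop:ladder}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:concave}]
A concave function $f\ge0$ on $[0,\infty)$ is non-decreasing and subadditive, and $f(t)/t$ is non-increasing.

\emph{The bound on $L_{-f}$.} Fix $m\ge1$ and suppose that $D_m<f(\sigma_m)$. The sequence $D_i-\sigma_iD_m/\sigma_m$, $0\le i\le m$, vanishes at both ends. Shift the first $m$ increments of $(\sigma,D)$ cyclically so as to start at an index where this sequence is maximal. The shifted walk $(\sigma',D')$ satisfies
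\[
D'_i\le\sigma'_iD_m/\sigma_m<\sigma'_if(\sigma_m)/\sigma_m\le f(\sigma'_i),\qquad1\le i\le m.
\]
So at least one of the $m$ shifts lies in the event $\{\nu>m\}$, whence $\p(\nu>m)\ge\p(D_m<f(\sigma_m))/m$. Summing over $m$ and using~\eqref{eq:Sigma} gives $L_{-f}=\E\nu\ge1+\Sigma_{-f}$.

\emph{The bound on $L_f$.} Let $K\coloneqq\{(t,h)\in[0,\infty)^2:h\le f(t)\}$. By subadditivity, the sum of two points of $[0,\infty)^2\setminus K$ is not in $K$. Suppose that two different cyclic shifts of the first $m$ increments of $(\tau,H)$ lie in the event $\{\eta=m\}$. Their starting points cut the cycle into two arcs. Each arc is a proper prefix of one of the two shifts, so its sum is not in $K$. The total sum is then not in $K$ either, which contradicts $\eta=m$. Thus at most one shift lies in $\{\eta=m\}$, and none does unless $H_m\le f(\tau_m)$. It follows that $\p(\eta=m)\le\p(H_m\le f(\tau_m))/m$. By~\eqref{eq:Sigma}, $L_f\ge1-\Sigma_f$.

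\emph{Positivity.} Let $f$ be a monotone boundary with $\Sigma_f<\infty$, and put $r\coloneqq\lim_{t\to\infty}f(t)/t$.

Suppose first that $r=0$. The function $f_\ve(t)\coloneqq\min\{f(t),\ve t\}$ is concave and equals $f(t)$ for large $t$. By dominated convergence, $\Sigma_{f_\ve}\to0$ as $\ve\downarrow0$. For small $\ve$ the previous bound gives $\p(H_m>f_\ve(\tau_m)\text{ for all }m\ge1)>0$. Lemma~\ref{lem:start} now yields $L_f>0$.

Suppose next that $r>0$, and write $e_r(t)\coloneqq rt$. Since $e_r\le f$, we have $\Sigma_{e_r}<\infty$. Applying~\eqref{eq:classical} to $W_m=H_m-r\tau_m$ and using~\eqref{eq:Sigma}, we find $L_{e_r}=\exp(-\Sigma_{e_r})>0$. The walk $S'_n\coloneqq S_n-rn$ oscillates, because
\[
\sum_n\frac{\p(S'_n>0)}{n}=\sum_n\frac{\p(S_n>0)}{n}-\Sigma_{e_r}=\infty
\]
and $\p(S'_n<0)\ge\p(S_n<0)$. The function $f_0\coloneqq f-e_r$ is concave, non-negative and $o(t)$. Let primes denote quantities defined from $S'$. Then $T'_{f_0}=T_f$, $T'_0=T_{e_r}$ and $\Sigma'_{f_0}\le\Sigma_f$. The case $r=0$ gives $L'_{f_0}>0$, and therefore $L_f=L'_{f_0}L_{e_r}>0$.
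\end{proof}

Without concavity, we rely on the following analogue of Khintchine's lemma. It is proved in Appendix~\ref{app}. For $a,b>0$ and $x\ge0$, set
\[
\mu_+(a,b;x)\coloneqq\sum_{a\le k<b}\frac{\p(0<S_k\le x)}{k},\qquad
\mu_-(a,b;x)\coloneqq\sum_{a\le k<b}\frac{\p(-x<S_k\le0)}{k}.
\]

\begin{lemma}\label{lem:Khintchine}
Let $n\in\N$ and $x\ge0$.
\begin{itemize}
\item[(i)] We have $\p(n\le\tau_m<2n\text{ and }H_m\le x\text{ for some }m)\le5\mu_+(n/2,3n;2x)$.
\item[(ii)] If $f$ is non-decreasing and $x\le f(n/256)$, then
\[
\mu_-(n,2n;x)\le\E[\nu;\,n/256\le T_0<2n]+2\mu_-(n/4,2n;x)^2.
\]
\end{itemize}
\end{lemma}

We also record what is needed about asymptotically stable walks. The sequence $c_n$ is regularly varying with positive index. The density $\varphi$ of $Y$ is bounded and continuous, and $\varphi(0)>0$. The local limit theorems of Gnedenko and Stone~\cite[Sec.~8.4]{BGT} state that
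\[
c_n\p(y<S_n\le y+h)=h\varphi(y/c_n)+o(1)\qquad\text{uniformly in }y\in\R,
\]
where $h$ is the span of the steps in the lattice case and $h=1$ otherwise. Summing over consecutive intervals of length $h$, we obtain a constant $C\ge1$ such that, for all large $n$ and all $x\ge h$,
\begin{equation}\label{eq:llt}
C^{-1}\min\{x/c_n,1\}\le\p(0<S_n\le x),\ \p(-x<S_n\le0)\le Cx/c_n.
\end{equation}
For non-decreasing $f\ge0$, regular variation of $c_n$ also gives
\begin{equation}\label{eq:dyadic}
\sum_n\frac{f(n)}{nc_n}<\infty\iff\sum_j\frac{f(2^j)}{c_{2^j}}<\infty\iff\sum_j\min\bigg\{\frac{f(2^j)}{c_{2^j}},1\bigg\}<\infty.
\end{equation}
These conditions hold when $f$ is bounded. They are unchanged if $f(t)$ is replaced by $\kappa f(\lambda t)$ with $\kappa,\lambda>0$.

\begin{proof}[Proof of Proposition~\ref{prop:monotone}]
(a) Let $B_j$ be the event that $2^j\le\tau_m<2^{j+1}$ and $H_m\le f(\tau_m)$ for some $m$. Apply Lemma~\ref{lem:Khintchine}(i) with $n=2^j$ and $x=f(2n)$. Since $2x\le\hat f(k)$ for $k\ge n/2$, we get
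\[
\p(B_j)\le5\sum_{2^{j-1}\le k<3\cdot2^j}\frac{\p(0<S_k\le\hat f(k))}{k}.
\]
Each $k$ appears for at most three values of $j$, so $\sum_j\p(B_j)\le15\Sigma_{\hat f}<\infty$. By the Borel--Cantelli lemma, a.s.\ $H_m>f(\tau_m)$ for all large $m$. Lemma~\ref{lem:start} gives $L_f>0$.

(b) We may assume that $f$ is unbounded. By~\eqref{eq:llt} and regular variation, there are constants $a,A>0$ such that
\[
\mu_-(n,2n;x)\ge ax/c_n\quad\text{and}\quad\mu_-(n/4,2n;x)\le Ax/c_n
\]
for all large $n$ and $h\le x\le c_n$. Put $\ve\coloneqq\min\{1,a/(4A^2)\}$ and $x_n\coloneqq\min\{f(n/256),\ve c_n\}$. For large $n$ we have $x_n\ge h$ and $2A^2(x_n/c_n)^2\le ax_n/(2c_n)$. Lemma~\ref{lem:Khintchine}(ii) therefore gives
\[
\frac{a}{2}\min\bigg\{\frac{f(n/256)}{c_n},\ve\bigg\}\le\E[\nu;\,n/256\le T_0<2n].
\]
Sum this over large $n=2^j$. Each value of $T_0$ lies in at most nine of the windows, so the right-hand sides add up to at most $9\E\nu=9L_{-f}<\infty$. The claim follows from~\eqref{eq:dyadic}.
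\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The existence of $L_g$ and the statement about the tails are contained in Proposition~\ref{prop:ladder}.

We prove (iii) first. Clearly $L_{-f}\ge1$. Apply~\eqref{eq:SA} to the walk $(\sigma,D)$, with every $K_k$ equal to $\{(t,y):y<f(t)\}$, and let $s\uparrow1$. By~\eqref{eq:Sigma}, this gives $L_{-f}=\sum_{m\ge0}\p(\nu>m)\le\exp(\Sigma_{-f})$. Next apply~\eqref{eq:SA} to $(\tau,H)$, with every $K_k$ equal to $\{(t,y):y>f(t)\}$, and multiply by $1-s$:
\[
\p(\eta=\infty)\le(1-s)\sum_{m\ge0}\p(\eta>m)s^m\le\exp\bigg(-\sum_{m\ge1}\frac{\p(H_m\le f(\tau_m))}{m}s^m\bigg).
\]
Letting $s\uparrow1$ gives $L_f\le\exp(-\Sigma_f)$. The last assertion of (iii) is Proposition~\ref{prop:monotone}(a).

Part (i) follows from (iii) and Proposition~\ref{prop:concave}.

For (ii), suppose first that $\sum_nf(n)/(nc_n)<\infty$. The upper bound in~\eqref{eq:llt}, used with $x=\max\{\hat f(n),h\}$, shows that $\Sigma_{-f}$ and $\Sigma_{\hat f}$ are finite. Hence $0<L_g<\infty$ by (iii). Suppose instead that the series diverges, so that $f$ is unbounded. Then $L_{-f}=\infty$ by Proposition~\ref{prop:monotone}(b). The lower bound in~\eqref{eq:llt} and~\eqref{eq:dyadic} give $\Sigma_f=\infty$, and so $L_f=0$ by (iii).
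\end{proof}

\section{Concluding remarks}

The test is exact if $f$ is concave or $S$ is asymptotically stable. When neither holds, Theorem~\ref{thm:main} falls short of a characterisation. For the boundary $f$ there is a gap between $\Sigma_f$ and $\Sigma_{\hat f}$, of the same kind as the gap in Khintchine's lemma. For the boundary $-f$ we prove only sufficiency. We have not treated continuous time.

Boundaries that are not monotone can be handled by comparison. Suppose that $\p(T_g>n)>0$ for all $n$, and let $f_\pm(t)$ be the maximum of $0$ and of the numbers $\pm g(k)$ with $1\le k\le t$. With $b$ as in the proof of Lemma~\ref{lem:start}, we have $g(k)<kb$, and hence $f_+(k)<kb$, for all $k\ge1$. So $f_+$ is a monotone boundary, and $T_{f_+}\le T_g\le T_{-f_-}$. For an asymptotically stable walk it follows that $\p(T_g>n)/\p(T_0>n)$ stays bounded away from $0$ and $\infty$ whenever $\sum_n\max_{k\le n}|g(k)|/(nc_n)<\infty$.

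\subsection{How fast does the conditioned walk escape?}

Let $S^\uparrow$ be obtained from $S$ by reversing the order of the steps within each interval $(\tau_{m-1},\tau_m]$. By Tanaka's theorem~\cite{Tan}, $S^\uparrow$ is the walk conditioned to stay positive. Its lower envelope was found in~\cite{HKK} for steps of finite variance. Theorem~\ref{thm:main} yields a test that requires no moments.

\begin{corollary}
Let $S$ oscillate and let $g=f$ be a monotone boundary. Assume that $f$ is concave or that $S$ is asymptotically stable. Then $\p(S^\uparrow_n\le f(n)\text{ infinitely often})$ equals $0$ or $1$ according as $\sum_n\p(0<S_n\le f(n))/n$ converges or diverges.
\end{corollary}

\begin{proof}
By construction, $S^\uparrow_n\ge H_m$ for $\tau_{m-1}<n\le\tau_m$, with equality at $n=\tau_m$. As $f$ is non-decreasing, the event in question coincides with $\{H_m\le f(\tau_m)\text{ infinitely often}\}$. By the Hewitt--Savage law, its probability is $0$ or $1$. It is $0$ if $L_f=\p(\eta=\infty)>0$, and it is $1$ if $L_f=0$, by Lemma~\ref{lem:start}. In both cases of the corollary, $L_f>0$ is equivalent to $\Sigma_f<\infty$, by Theorem~\ref{thm:main}, \eqref{eq:llt} and~\eqref{eq:dyadic}.
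\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:Khintchine}}\label{app}

\emph{Part (i).} Let $M\coloneqq\inf\{m:\tau_m\ge n\}$. Since $\tau$ and $H$ are increasing, the event in (i) equals $A\coloneqq\{\tau_M<2n,\,H_M\le x\}$. Put
\[
q_l\coloneqq\p(n/2\le\tau_l<3n,\,H_l\le2x),
\]
so that $\sum_{l\ge1}q_l/l=\mu_+(n/2,3n;2x)$ by~\eqref{eq:Baxter}.

\underline{Step 1.} We show that $\p(A\cap\{l<M\le2l\})\le2q_l$ for every $l\ge1$. On this event $\tau_l<n$ and $H_l\le x$. The part of it on which $\tau_l\ge n/2$ thus has probability at most $q_l$.

On the remaining part, the walk $(\tau,H)$ restarted at index $l$ visits $[n/2,2n)\times[0,x]$ within $l$ steps. Let $M'$ be the first index at which $(\tau,H)$ lies in this rectangle. By independence, the remaining part has probability at most
\[
\p(\tau_l<n/2,\,H_l\le x)\,\p(M'\le l).
\]
Now $\p(\tau_j<n/2,H_j\le x)\ge\p(\tau_l<n/2,H_l\le x)$ for $0\le j\le l$. The strong Markov property at $M'$ therefore shows that the displayed product is at most $\p(n/2\le\tau_l<5n/2,\,H_l\le2x)\le q_l$.

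\underline{Step 2.} If $M\ge2$, there are at least $(M-1)/2$ integers $l$ with $l<M\le2l$, and each satisfies $1/l\ge1/(M-1)$. Hence $\sum_l\1\{l<M\le2l\}/l\ge1/2$. By Step~1,
\[
\p(A\cap\{M\ge2\})\le2\sum_{l\ge1}\frac{\p(A\cap\{l<M\le2l\})}{l}\le4\sum_{l\ge1}\frac{q_l}{l}.
\]
Since $\p(A\cap\{M=1\})\le q_1$, part (i) follows.

\medskip
\emph{Part (ii).} Let $E_m\coloneqq\{n\le\sigma_m<2n,\,D_m<x\}$, so that $\mu_-(n,2n;x)=\sum_m\p(E_m)/m$ by~\eqref{eq:Baxter}. Write $\Delta_i\coloneqq\sigma_i-\sigma_{i-1}$. Let $E_m'$ be the part of $E_m$ on which $\max_{i\le m}\Delta_i\ge n/256$, and put $E''_m\coloneqq E_m\setminus E'_m$.

\underline{Step 1.} By exchangeability of the increments, $\p(E'_m)\le m\,\p(n/256\le\sigma_1<2n,\,D_m<x)$. On the latter event, $D_i<x\le f(\sigma_1)\le f(\sigma_i)$ for $1\le i\le m$, and so $\nu>m$. Since $\sigma_1=T_0$, we obtain
\[
\sum_{m\ge1}\frac{\p(E'_m)}{m}\le\E[\nu;\,n/256\le T_0<2n].
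\]

\underline{Step 2.} The event $E''_m$ is empty unless $m>256$, and it is invariant under permutations of the first $m$ increments of $(\sigma,D)$. Fix $j\in[m/3,2m/3]$. Given these increments up to order, $\sigma_j$ is the sum of a sample of size $j$ drawn without replacement from $\Delta_1,\dots,\Delta_m$. Its conditional mean is $j\sigma_m/m$. On $E''_m$, its conditional variance is at most
\[
\frac{j(m-j)}{m(m-1)}\sum_{i=1}^m\Delta_i^2\le\frac{\sigma_m}{2}\max_{i\le m}\Delta_i\le\frac{\sigma_m^2}{512}.
\]
By Chebyshev's inequality, $|\sigma_j-j\sigma_m/m|\le\sigma_m/12$ with conditional probability at least $1/2$. In that case both $\sigma_j$ and $\sigma_m-\sigma_j$ lie in $[n/4,2n)$, while $D_j$ and $D_m-D_j$ are smaller than $x$. Put $r_j\coloneqq\p(n/4\le\sigma_j<2n,\,D_j<x)$. By independence, $\p(E''_m)\le2r_jr_{m-j}$.

There are at least $m/4$ integers $j$ in $[m/3,2m/3]$, and $j(m-j)\le m^2/4$. Averaging over $j$ gives
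\[
\frac{\p(E''_m)}{m}\le\frac{8}{m^2}\sum_{j=1}^{m-1}r_jr_{m-j}\le2\sum_{j=1}^{m-1}\frac{r_j}{j}\cdot\frac{r_{m-j}}{m-j}.
\]
Summing over $m$ and using~\eqref{eq:Baxter}, we get
\[
\sum_{m\ge1}\frac{\p(E''_m)}{m}\le2\bigg(\sum_{j\ge1}\frac{r_j}{j}\bigg)^2=2\mu_-(n/4,2n;x)^2.
\]
Together with Step~1, this proves (ii). \qed

\begin{thebibliography}{99}

\bibitem{AP} J.~Abramson and J.~Pitman, Concave majorants of random walks and related Poisson processes, \emph{Combin. Probab. Comput.} 20 (2011).

\bibitem{AK} F.~Aurzada and T.~Kramm, The first passage time problem over a moving boundary for asymptotically stable L\'evy processes, \emph{J. Theoret. Probab.} 29 (2016).

\bibitem{AKS} F.~Aurzada, T.~Kramm and M.~Savov, First passage times of L\'evy processes over a one-sided moving boundary, \emph{Markov Process. Related Fields} 21 (2015).

\bibitem{AS} F.~Aurzada and T.~Simon, Persistence probabilities and exponents, in \emph{L\'evy Matters V}, Lecture Notes in Math. 2149, Springer, 2015.

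\bibitem{BGM} D.~Bang, J.~Gonz\'alez C\'azares and A.~Mijatovi\'c, When is the convex hull of a L\'evy path smooth?, arXiv:2205.14416 (2022).

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{DSW18} D.~Denisov, A.~Sakhanenko and V.~Wachtel, First-passage times for random walks with nonidentically distributed increments, \emph{Ann. Probab.} 46 (2018).

\bibitem{DSW19} D.~Denisov, A.~Sakhanenko and V.~Wachtel, First-passage times over moving boundaries for asymptotically stable walks, \emph{Theory Probab. Appl.} 63 (2019).

\bibitem{Fel} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{GKM} J.~Gonz\'alez C\'azares, D.~Kramer-Bang and A.~Mijatovi\'c, H\"older continuity of the convex minorant of a L\'evy process, arXiv preprint (2022).

\bibitem{GN} P.~E. Greenwood and A.~A. Novikov, One-sided boundary crossing for processes with independent increments, \emph{Theory Probab. Appl.} 31 (1987).

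\bibitem{HKK} B.~M. Hambly, G.~Kersting and A.~E. Kyprianou, Law of the iterated logarithm for oscillating random walks conditioned to stay non-negative, \emph{Stochastic Process. Appl.} 108 (2003).

\bibitem{Khi} A.~Khintchine, Sur la croissance locale des processus stochastiques homog\`enes \`a accroissements ind\'ependants, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 3 (1939).

\bibitem{Nov} A.~A. Novikov, On estimates and the asymptotic behavior of nonexit probabilities of a Wiener process to a moving boundary, \emph{Math. USSR-Sb.} 38 (1981).

\bibitem{PP} R.~Pemantle and Y.~Peres, Critical random walk in random environment on trees, \emph{Ann. Probab.} 23 (1995).

\bibitem{Pet} V.~V. Petrov, \emph{Sums of Independent Random Variables}, Springer, 1975.

\bibitem{Spi} F.~Spitzer, A combinatorial lemma and its application to probability theory, \emph{Trans. Amer. Math. Soc.} 82 (1956).

\bibitem{Tan} H.~Tanaka, Time reversal of random walks in one dimension, \emph{Tokyo J. Math.} 12 (1989).

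\bibitem{Uch} K.~Uchiyama, Brownian first exit from and sojourn over one sided moving boundary and application, \emph{Z. Wahrsch. Verw. Gebiete} 54 (1980).

\bibitem{WD} V.~Wachtel and D.~Denisov, An exact asymptotics for the moment of crossing a curved boundary by an asymptotically stable random walk, \emph{Theory Probab. Appl.} 60 (2016).

\end{thebibliography}

\end{document}
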